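\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}{Remark}

\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\q}{/\!\!/}

\begin{document}

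\title{A Mukai model for K3 surfaces of genus 14}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex K3 surface of genus $14$ and Picard number one is the zero locus of five sections of a rank two vector bundle on a fixed Fano manifold of dimension $12$, the variety of reductions of Iliev and Manivel. This gives a Mukai model in genus $14$. We compare the associated GIT quotient with the moduli space of K3 surfaces, and we deduce the Franchetta property for squares and cubes of these surfaces.
\end{abstract}
\maketitle

\section{Introduction}

A general polarized K3 surface of genus $3$, $4$ or $5$ is a complete intersection in projective space. Mukai found that in many higher genera the general K3 surface is still the zero locus of a section of a vector bundle on a fixed Fano manifold. Such a description is called a {\it Mukai model}. He constructed these models for $6\leq g\leq 10$ and $g=12,13,16,18,20$ (cf.~\cite{Mu88,Mu89,Mu92,Mu06,Mu16}), and Meng \cite{Me1,Me2} has recently added $g=15$ and $g=21$ by using quiver moduli spaces. In genus $11$, Mukai \cite{Mu96} described the surface through vector bundles on a hyperplane section.

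Genus $14$ is the first one missing from this list. So far the moduli space $\cF_{14}$ of polarized K3 surfaces of genus $14$ has been approached indirectly, through its Hodge theoretic relation with cubic fourfolds of discriminant $26$. In this way Nuer \cite{Nu} proved that $\cF_{14}$ is unirational, Farkas and Verra \cite{FV} proved that the universal surface is rational, and Fu and Laterveer \cite{FL} proved O'Grady's generalized Franchetta conjecture, as a first case in which no Mukai model was available. In this paper we construct such a model.

Let $V$ be a six dimensional complex vector space. Fix a bivector $\xi\in\wedge^2V$ of rank six, with stabilizer $\Sp(V)$, and put $W=\wedge^2V/\CC\xi$. Each way of writing $\xi=e_1+e_2+e_3$ as a sum of three decomposable bivectors gives a two dimensional subspace $\langle e_1,e_2,e_3\rangle/\CC\xi$ of $W$. The closure
$$Y\subseteq \Gr(2,W)=\Gr(2,14)$$
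of the set of these subspaces is one of the {\it varieties of reductions} of Iliev and Manivel \cite{IM}. It is a Fano manifold of dimension $12$ and index $5$. Let $\cU$ be the tautological subbundle on $Y$. A five dimensional subspace $\Lambda\subseteq W^\vee$ gives five sections of $\cU^\vee$, and we denote their common zero scheme by $S_\Lambda\subseteq Y$. We prove the following.

\begin{theorem}\label{main}
Let $S$ be a K3 surface with $\Pic(S)=\ZZ H$, where $H$ is ample and $H^2=26$. Then
$$(S,H)\cong (S_\Lambda,\det\cU^\vee|_{S_\Lambda})$$
for some $\Lambda\in\Gr(5,W^\vee)$. Conversely, $S_\Lambda$ is a primitively polarized K3 surface of genus $14$ for general $\Lambda$.
\end{theorem}

\begin{remark}
The smooth surfaces $S_\Lambda$ form a constructible subset of $\cF_{14}$. By the theorem, each irreducible piece of its complement lies in a Noether--Lefschetz divisor. So the model applies to every surface outside finitely many such divisors.
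\end{remark}

The model has $45-21=24$ parameters. We show in Theorem \ref{moduli} that the GIT quotient $\Gr(5,W^\vee)^{ss}\q\Sp(V)$ is birational to a $\PP^5$-fibration over $\cF_{14}$. In Corollary \ref{franchetta} we extend the theorem of Fu and Laterveer to $S^2$ and $S^3$.

The space $V$ is not directly visible on $S$, and we find it on a Fano threefold. The rigid rank two bundle on $S$ defines a threefold scroll in $\PP^8$, which is cut out by six quadrics. Five general quadrics through the scroll also contain a Fano threefold of degree $14$. This threefold is a linear section of $\Gr(2,V)$, projected from a point, and the center of projection is $\xi$.

The closest earlier construction is due to Verra \cite{Ve}, who proved the unirationality of the moduli space of curves of genus $14$ by linking them to curves of genus $8$ with five quadrics in $\PP^6$. Our linkage is a three dimensional extension of a special case of his. The analogous scroll in genus $16$ and its quadrics have been studied by Han \cite{Ha}.

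\section{Geometry of K3 surfaces of genus 14}

In this section, we find the equations of the scroll attached to a K3 surface of genus $14$, and we study the fibration which they define. We work over $\CC$, and $\PP(-)$ always denotes the space of one dimensional subspaces.

\subsection{Preliminaries}
Let $(S,H)$ be as in Theorem \ref{main}. A sheaf $F$ of rank $r$ with $c_1(F)=dH$ has degree $d$, slope $d/r$, and Mukai vector $v(F)=(r,d,s)$, where $s=\chi(F)-r$. The Riemann--Roch formula reads
$$\chi(F,F')=rs'+r's-26dd'.$$
By a stable sheaf we mean a slope stable torsion free sheaf. Such a sheaf is simple, so $\chi(F,F)\leq 2$. This is Mukai's inequality
\begin{equation}\label{ineq}
rs\leq 13d^2+1.
\end{equation}
There is a unique stable sheaf $E$ with $v(E)=(2,1,7)$, and it is locally free (cf.~\cite[Chapter 10]{Hu}). It has $c_2(E)=8$. We write $F(p)$ for the fiber of a sheaf $F$ at a point $p$.

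The next lemma follows the usual method of playing \eqref{ineq} against the stability of an extension, as in \cite{Yo}.

\begin{lemma}\label{vanishing}
\begin{enumerate}
\item If $F\subseteq E$ has colength $\ell\leq 3$, then $H^1(S,F)=0$.
\item If $M$ is stable and $v(M)=(6,-1,s)$ with $s\geq 1$, then $H^1(S,M\otimes E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise Serre duality gives a nonsplit extension
$$0\to\cO_S\to N\to F\to 0.$$
Here $v(N)=(3,1,8-\ell)$ violates \eqref{ineq}. So $N$ contains a stable subsheaf $N_1$ of rank at most two and positive degree. As $\Hom(N_1,\cO_S)=0$, the map $N_1\to F$ is nonzero. Since $F$ is stable of slope $1/2$, this map is injective with cokernel of finite length. Then $\Ext^1(F/N_1,\cO_S)=0$, so the restriction $\Ext^1(F,\cO_S)\to\Ext^1(N_1,\cO_S)$ is injective. Our extension lies in its kernel, which is a contradiction.

(2) The group $H^1(M\otimes E)$ is dual to $\Ext^1(M,E^\vee)$. Consider an extension
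$$0\to E^\vee\to N\to M\to 0,\qquad v(N)=(8,-2,7+s).$$
Choose a filtration of $N$ with stable factors of nonincreasing slopes. Every nonzero subsheaf of $N$ has slope at most $-1/6$, so all factors have negative degree. The sheaf $N$ is not stable by \eqref{ineq}. Hence there are exactly two factors $N_1\subseteq N$ and $N_2=N/N_1$, with $v(N_i)=(r_i,-1,s_i)$ and
$$4\leq r_1\leq 6,\qquad r_1+r_2=8,\qquad s_1+s_2\geq 8,\qquad r_is_i\leq 14.$$
For $r_1=4$ or $5$, the last inequality gives $s_1+s_2\leq 6$. Thus $r_1=6$. Now $\Hom(N_1,E^\vee)=0$ by stability, so $N_1\to M$ is injective with cokernel of finite length. As $E^\vee$ is locally free, the extension splits by the argument in (1).
\end{proof}

We have $H^2(E)=0$ by stability, so $h^0(E)=9$. Put $B=H^0(S,E)^\vee$. By Lemma \ref{vanishing}(1),
\begin{equation}\label{separate}
H^0(E)\to H^0(T)\ \text{ is onto for every quotient $T$ of $E$ of length at most $3$.}
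\end{equation}
In particular $E$ is globally generated, and $E^\vee$ is a subbundle of $B\otimes\cO_S$.

\begin{corollary}\label{embedding}
The maps $R:=\PP(E^\vee)\to\PP(B)=\PP^8$ and $S\to\Gr(2,B)$ are closed embeddings. Any three distinct rulings of the scroll $R$ are linearly independent.
\end{corollary}

\begin{proof}
A length two subscheme of $R$ defines a length two quotient of $E$, so \eqref{separate} shows that $R$ is embedded. If $\zeta\subseteq S$ has length two, then $H^0(E)\to H^0(E|_\zeta)$ has rank at least three by \eqref{separate}. So $\zeta$ is not contracted in $\Gr(2,B)$. Finally, nonzero vectors $x_i\in E(p_i)^\vee$ at two or three distinct points define a quotient of $E$ of length two or three, so they are linearly independent in $B$.
\end{proof}

\subsection{Quadrics through the scroll}
The space of quadrics containing $R$ is
$$Q=\ker\big(\Sym^2H^0(E)\to H^0(\Sym^2E)\big).$$

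\begin{proposition}\label{quadrics}
The space $Q$ has dimension six, and it cuts out $R$ as a scheme.
\end{proposition}

\begin{proof}
For $0\neq x\in B$, let $x^\perp\subseteq H^0(E)$ be the corresponding hyperplane. Let $M_x$ and $E_x$ be the kernel and the image of the evaluation map $x^\perp\otimes\cO_S\to E$. If $[x]\notin R$, then $E_x=E$ and $v(M_x)=(6,-1,1)$. If $[x]$ lies on the ruling over $p$, then $E/E_x$ is supported at $p$. It has no quotient of length two by \eqref{separate}, so it has length one and $v(M_x)=(6,-1,2)$.

In both cases $M_x$ is stable. Indeed, a subsheaf of a trivial bundle has degree at most zero, and in case of equality its saturation is a trivial subbundle. Since $M_x$ is saturated and has no sections, all its nonzero subsheaves have degree at most $-1$.

\medskip
\noindent{\bf Case 1.} Suppose $[x]\notin R$, and consider
$$0\to M_x\otimes E\to x^\perp\otimes E\to E\otimes E\to 0.$$
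We have $H^1(M_x\otimes E)=0$ by Lemma \ref{vanishing}(2), and $H^2(M_x\otimes E)=\Hom(M_x,E^\vee)^\vee=0$ by stability. It follows that $E\otimes E$ has no higher cohomology, and that $x^\perp\cdot H^0(E)$ maps onto $H^0(\Sym^2E)$. Therefore
$$h^0(\Sym^2E)=\chi(E^\vee,E)-h^0(H)=54-15=39,$$
and $\dim Q=45-39=6$. Moreover $Q$ and $x^\perp\cdot H^0(E)$ together span $\Sym^2H^0(E)$. So some member of $Q$ does not vanish at $x$.

\medskip
\noindent{\bf Case 2.} Suppose $x\in E(p)^\vee$. Evaluation at $p$ followed by contraction with $x$ gives a map
$$\epsilon:H^0(M_x\otimes E)\to M_x(p)\otimes E(p)\to M_x(p).$$
We claim that $\epsilon$ is onto. Let $\mu$ be a nonzero linear form on $M_x(p)$, and let $M'$ be the kernel of the induced map $M_x\to\CC_p$. It is stable with $v(M')=(6,-1,1)$, so $H^1(M'\otimes E)=0$. Thus $\mu$ maps $H^0(M_x\otimes E)$ onto $E(p)$, and $\mu\circ\epsilon\neq0$. This proves the claim.

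An element $t=\sum u_i\otimes w_i$ of $H^0(M_x\otimes E)\subseteq x^\perp\otimes H^0(E)$ gives a quadric $\sum u_iw_i\in Q$. Its differential at $x$ is $\sum w_i(x)u_i$, which is the image of $\epsilon(t)$ in $x^\perp$. Hence the differentials of the members of $Q$ span a space containing
$$\operatorname{im}\big(M_x(p)\to x^\perp\big)=\ker\big(x^\perp\to E_x(p)\big).$$
Near $p$ we have $E_x\cong\cO_S\oplus\mathfrak m_p$, so this kernel has dimension $8-3=5$. This is the codimension of $R$, so $Q$ generates the ideal of $R$ at $[x]$.
\end{proof}

\subsection{A fibration in Fano threefolds}
Let $b:\widetilde\PP\to\PP(B)$ be the blowup of $R$, with exceptional divisor $\Delta$. Let $h$ be the hyperplane class and put $D=2h-\Delta$. Then
\begin{equation}\label{canonical}
K_{\widetilde\PP}=-9h+4\Delta=-h-4D.
\end{equation}
By Proposition \ref{quadrics}, the quadrics define a morphism $f:\widetilde\PP\to\PP(Q^\vee)=\PP^5$, and $(b,f)$ is a closed embedding. A hyperplane $\Gamma\subseteq Q$ is a point of $\PP(Q^\vee)$. We identify the fiber of $f$ over this point with its isomorphic image in $\PP(B)$.

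We will use the following consequence of the Mori--Mukai classification, due to Prokhorov \cite{Pr} and to Codogni, Fanelli, Svaldi and Tasin \cite{CFST}: {\it if a smooth Fano threefold $X$ of Picard number at least two is a general fiber of a Mori fiber space, then $(-K_X)^3\in\{12,20,24,28,30,48\}$.}

\begin{proposition}\label{fano}
Let $\Gamma\subseteq Q$ be a general hyperplane, and let $X\subseteq\PP(B)$ be the corresponding fiber.
\begin{enumerate}
\item $X$ is a smooth Fano threefold with $-K_X=h$, $\Pic(X)=\ZZ h$ and $h^3=14$.
\item $B^\vee$ is a hyperplane in $H^0(X,-K_X)$, and the space of quadrics containing $X$ is $\Gamma$.
\item The base scheme of $\Gamma$ is supported on $R\cup X$. Outside $X$, it coincides with $R$ as a scheme.
\end{enumerate}
\end{proposition}

\begin{proof}
By generic smoothness, $X$ is empty or smooth of pure dimension three. So $\cO_X(ah)$ has a Koszul resolution on $\widetilde\PP$ with terms $\wedge^j\Gamma\otimes\cO(ah-jD)$, where $0\leq j\leq5$. Since $R$ has codimension five, $Rb_*\cO(j\Delta)=\cO$ for $0\leq j\leq 4$. Together with Serre duality and \eqref{canonical}, this gives
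\begin{align*}
H^i(ah-jD)&=H^i(\PP^8,\cO(a-2j))\qquad(0\leq j\leq4),\\
H^i(ah-5D)&=H^{8-i}(\PP^8,\cI_R(1-a))^\vee.
\end{align*}
Take $a=0,1,2$. The groups in the first line vanish unless $i=0$ and $a\geq 2j$. The sheaves $\cI_R(1)$ and $\cI_R(-1)$ have no cohomology, and the only cohomology of $\cI_R$ is $H^3(\cI_R)=H^2(\cO_S)=\CC$. We obtain
$$H^0(\cO_X)=\CC,\qquad 0\to B^\vee\to H^0(\cO_X(h))\to\CC\to0,\qquad H^0(\cO_X(2h))=\Sym^2B^\vee/\Gamma.$$
Thus $X$ is nonempty and connected. By \eqref{canonical} we have $-K_X=h$, and (2) follows.

The formula $h^0(-K_X)=\frac12(-K_X)^3+3$ gives $h^3=14$. The variety $\widetilde\PP$ has Picard number two, $f$ is surjective with connected fibers, and $-K_{\widetilde\PP}$ is $f$-ample. So $f$ is a Mori fiber space, and $X$ has Picard number one by the result quoted above. As $14$ is cube free, $h$ generates $\Pic(X)$. This proves (1).

Outside $R$, the base scheme of $\Gamma$ is $X$. If a point of $R$ is not on $X$, then the differentials of the members of $\Gamma$ vanish on no normal direction there. So they span the conormal space of $R$, which proves (3).
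\end{proof}

\section{The variety of reductions}

This section describes $Y$ by means of a quadratic map, and relates the zero loci $S_\Lambda$ to linear sections of the Grassmannian $G=\Gr(2,V)\subseteq\PP(\wedge^2V)$.

\subsection{The universal line}
Fix a volume form, so that $\wedge^6V=\CC$ and $\wedge^4V=\wedge^2V^\vee$. Wedge product with $\xi$ is an isomorphism $\wedge^2V\to\wedge^4V$. So there is a quadratic map $x\mapsto x^\sharp$ on $\wedge^2V$ defined by
$$\xi\wedge x^\sharp=x\wedge x.$$
It satisfies $(x+t\xi)^\sharp=x^\sharp+2tx+t^2\xi$. Hence the class of $x^\sharp$ modulo $\langle\xi,x\rangle$ defines a section $\theta$ of the bundle $(W\otimes\cO/\cO(-1))(2)$ on $\PP(W)=\PP^{13}$.

The secant variety of $G$ consists of bivectors of rank at most four. So projection from $\xi$ maps $G$ isomorphically onto a subvariety $\overline G\subseteq\PP(W)$. Let $Z\to\PP(W)$ be the blowup of $\overline G$, with exceptional divisor $\Theta$. The following result is due to Iliev and Manivel \cite{IM}. We include a proof in the form that we need.

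\begin{proposition}\label{reductions}
The variety $Z$ is isomorphic to $\PP(\cU)$ over $\PP(W)$. The unique line of $Y$ through a point $[x]\notin\overline G$ is spanned by $x$ and $x^\sharp$. The variety $Y$ is smooth of dimension $12$, and $K_Y=-5c_1(\cU^\vee)$.
\end{proposition}

\begin{proof}
We first show that the zero scheme of $\theta$ is $\overline G$. Note that $\xi\wedge\xi\wedge v\neq0$ for every nonzero $v\in V$.

Clearly $\theta$ vanishes on $\overline G$. Conversely, let $x\notin\CC\xi$ be a zero of $\theta$. After adding a multiple of $\xi$ to $x$, we may assume $x\wedge x=c\,\xi\wedge\xi$. If $c\neq0$, then $x$ has rank six, because the square of a bivector of smaller rank is killed by a nonzero vector. But a bivector of rank six is determined up to scale by its square, which is proportional to the inverse form. This gives $x\in\CC\xi$, a contradiction. So $c=0$ and $x$ is decomposable.

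If $y$ is tangent to the zero scheme at a decomposable $x$, then $x\wedge(y-t\xi)=c\,\xi\wedge\xi$ for some $t,c\in\CC$. The left side is killed by a nonzero vector, so $c=0$. The kernel of wedge product with $x$ is the affine tangent space to $G$. Thus $y$ is tangent to $\overline G$, as required.

It follows that $Z$ is a closed subvariety of $\PP(W\otimes\cO/\cO(-1))$, the variety of pairs consisting of a point and a line through it in $\PP(W)$. Over $[x]\notin\overline G$, the line is spanned by $x$ and $x^\sharp$. By the normal form for a general pencil of bivectors, a general $x$ lies in a space $A=\langle e_1,e_2,e_3\rangle$ as in the introduction. These spaces form one $\Sp(V)$-orbit. Since $A\wedge A=\xi\wedge A$, the space $A$ is stable under $\sharp$. So the image of $Z$ in $\Gr(2,W)$ is $Y$, and the fiber over $A/\CC\xi$ is the whole line. Therefore $Z=\PP(\cU)$, and $Y$ is smooth of dimension $12$.

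Finally, let $h$ be the hyperplane class of $\PP(W)$. On $Z$, the bundle $\cU$ is an extension of $\cO(\Theta-2h)$ by $\cO(-h)$, so $c_1(\cU^\vee)=3h-\Theta$. Comparing
$$K_Z=-14h+4\Theta=-2h-4c_1(\cU^\vee)$$
with $K_{Z/Y}=-2h+c_1(\cU^\vee)$ gives $K_Y$.
\end{proof}

\subsection{Linear sections of the Grassmannian}
For a five dimensional subspace $\Lambda\subseteq\wedge^2V^\vee$, put
$$X_\Lambda=G\cap\PP(\Lambda^\perp)\subseteq\PP(\Lambda^\perp)=\PP^9.$$
We recall the classification of prime Fano threefolds of degree $14$.

\begin{theorem}[Gushel \cite{Gu}, Mukai \cite{Mu89}; see also \cite{BKM}]\label{v14}
Let $X$ be a smooth Fano threefold with $\Pic(X)=\ZZ K_X$ and $(-K_X)^3=14$. Then $X$ is isomorphic to a transverse section $X_\Lambda$, and $H^0(X,-K_X)=(\Lambda^\perp)^\vee$.
\end{theorem}

Suppose now that $\Lambda\subseteq W^\vee$, that is, $\xi\in\Lambda^\perp$. Put $B_\Lambda=\Lambda^\perp/\CC\xi$. Then $S_\Lambda=Y\cap\Gr(2,B_\Lambda)$, and projection from $\xi$ identifies $X_\Lambda$ with $\overline G\cap\PP(B_\Lambda)$. For $\lambda\in\Lambda$, the function $\lambda(x^\sharp)$ is a well defined quadratic form on $B_\Lambda$. Let $\Gamma_\Lambda$ be the space of these quadrics.

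\begin{lemma}\label{residual}
The scheme $\PP(\cU|_{S_\Lambda})\setminus\Theta$ maps isomorphically onto the base scheme of $\Gamma_\Lambda$ in $\PP(B_\Lambda)\setminus X_\Lambda$.
\end{lemma}

\begin{proof}
On $Z\setminus\Theta=\PP(W)\setminus\overline G$, the bundle $\cU$ is spanned by $x$ and $x^\sharp$. So the preimage of $S_\Lambda$ has equations $\lambda(x)=\lambda(x^\sharp)=0$ for $\lambda\in\Lambda$.
\end{proof}

\begin{remark}
A space $\langle e_1,e_2,e_3\rangle$ contained in $\Lambda^\perp$ is a plane in $\PP^9$ which passes through $[\xi]$ and meets $X_\Lambda$ in three points. Theorem \ref{main} therefore says that a general K3 surface of genus $14$ is the surface of trisecant planes to a Fano threefold of degree $14$ through a fixed point.
\end{remark}

\section{Proof of the main theorem}

We now compare the threefold of Proposition \ref{fano} with the threefolds $X_\Lambda$. The point to check is that its center of projection has rank six.

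\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ and $X$ be as in Proposition \ref{fano}. By Theorem \ref{v14}, we have $X\cong X_\Lambda$ for some $\Lambda\subseteq\wedge^2V^\vee$. The hyperplane $B^\vee\subseteq H^0(-K_X)=(\Lambda^\perp)^\vee$ is the annihilator of a nonzero bivector $\eta\in\Lambda^\perp$. Thus $B=\Lambda^\perp/\CC\eta$, and $X\subseteq\PP(B)$ is the projection of $X_\Lambda$ from $[\eta]$.

\medskip
\noindent{\bf Step 1. The five quadrics.}
The Pl\"ucker quadrics are $q_\alpha(x)=\alpha\wedge x\wedge x$, for $\alpha\in\wedge^2V$. The coordinate ring of $G$ is Cohen--Macaulay, so a basis of $\Lambda$ is a regular sequence in it. Hence no nonzero $q_\alpha$ vanishes identically on $\Lambda^\perp$.

If $\alpha\wedge\eta\in\Lambda$, then $q_\alpha|_{\Lambda^\perp}$ is invariant under translation by $\eta$. It descends to a quadric on $B$ which contains $X$. Since $\wedge^2V$ and $\wedge^4V$ have the same dimension, such $\alpha$ form a space of dimension at least five. By Proposition \ref{fano}(2), the dimension is exactly five and
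\begin{equation}\label{gamma}
\Gamma=\{q_\alpha\mid \alpha\wedge\eta\in\Lambda\}.
\end{equation}

\medskip
\noindent{\bf Step 2. The rank of $\eta$.}
The linear system $B^\vee$ has no base point on $X$, so $\eta$ is not decomposable. Suppose that $\eta$ has rank four, say $\eta\in\wedge^2V_4$ with $\dim V_4=4$. The space $\{\alpha\in\wedge^2V_4\mid\alpha\wedge\eta=0\}$ has dimension five, so it gives all of $\Gamma$ by \eqref{gamma}. The corresponding quadrics vanish on the cone
$$C=\bigcup_{V_4\subset V_5\subset V}\wedge^2V_5,$$
where $V_5$ has dimension five, because $\wedge^6V_5=0$. This cone has dimension $11$, so $\dim(C\cap\Lambda^\perp)\geq6$. Then the base locus of $\Gamma$ in $\PP(B)$ has dimension at least four, contrary to Proposition \ref{fano}(3).

Thus $\eta$ has rank six, and after a change of basis in $V$ we may assume $\eta=\xi$. Now $\Lambda\subseteq W^\vee$ and $B=B_\Lambda$. For $\lambda=\alpha\wedge\xi$ we have $\lambda(x^\sharp)=q_\alpha(x)$, so \eqref{gamma} becomes $\Gamma=\Gamma_\Lambda$.

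\medskip
\noindent{\bf Step 3. The zero locus.}
Lemma \ref{residual} and Proposition \ref{fano}(3) give an isomorphism of schemes
\begin{equation}\label{open}
\PP(\cU|_{S_\Lambda})\setminus\Theta\ \cong\ R\setminus X.
\end{equation}
The right side is a smooth irreducible threefold. It is nonempty because $R$ and $X$ have different Picard numbers.

Every irreducible component $S'$ of $S_\Lambda$ has dimension at least $12-10=2$. If $\PP(\cU|_{S'})$ were contained in $\Theta$, then $X$ would contain a two dimensional family of lines. These cannot cover $X$, as a free rational curve has anticanonical degree at least two. So they would sweep out a surface, which must be a plane. This is impossible, since $\Pic(X)=\ZZ h$ and so every surface in $X$ has degree divisible by $14$.

Hence the open set \eqref{open} is dense in $\PP(\cU|_{S_\Lambda})$. It follows that $S_\Lambda$ is irreducible, generically reduced and of dimension two. As a zero scheme of the expected dimension in a smooth variety, it is Cohen--Macaulay. So it is integral.

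The lines parametrized by $S_\Lambda$ lie in $R$ and cover it. Since $S$ is not uniruled, the general such line is a ruling. Thus $S_\Lambda$ and the surface $S\subseteq\Gr(2,B)$ of Corollary \ref{embedding} are integral surfaces with the same generic point. So they are equal, and $\cU^\vee$ restricts to $E$, whose determinant is $H$.

\medskip
For the converse, the subspaces $\Lambda$ for which $S_\Lambda$ is smooth of dimension two form an open subset of $\Gr(5,W^\vee)$, and the $S_\Lambda$ form a smooth projective family over it. We have found a member which is a K3 surface of degree $26$, so all members are. The polarization is primitive because $26$ is square free.
\end{proof}

\subsection{The GIT quotient}
Over a dense open subset of $\cF_{14}$, the bundle $E$ exists \'etale locally and is unique up to scalars, and the space $Q$ has dimension six. The spaces $\PP(Q^\vee)$ therefore glue to an \'etale locally trivial $\PP^5$-fibration $\cP_{14}$ over this open set. It parametrizes triples $(S,H,\Gamma)$ and has dimension $24$. Put $\cG=\Gr(5,W^\vee)$.

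We need two facts about a smooth threefold $X_\Lambda$, for which we refer to \cite[Theorem 1.1.2 and Appendix B]{KPS}. First, its automorphism group is finite. Second, the dual tautological bundle of $G$ restricts to the unique globally generated stable rank two bundle on $X_\Lambda$ with its Chern classes, and the space of sections of this bundle is $V^\vee$. Consequently every isomorphism $X_\Lambda\to X_{\Lambda'}$ is induced by a unique element of $\mathrm{PGL}(V)$.

\begin{theorem}\label{moduli}
A point $\Lambda\in\cG$ is GIT stable for $\Sp(V)$ if $X_\Lambda$ is a smooth threefold. The assignment $\Lambda\mapsto(S_\Lambda,\Gamma_\Lambda)$ defines a birational map
$$\cG^{ss}\q\Sp(V)\dashrightarrow\cP_{14}.$$
\end{theorem}

\begin{proof}
For stability we use Mumford's discriminant argument, as applied to linear sections of homogeneous spaces in \cite{GLT}. The dual variety of $G$ is the Pfaffian cubic hypersurface, so the nontransverse sections form a hypersurface in $\Gr(5,\wedge^2V^\vee)$ (cf.~\cite[Chapter 3]{GKZ}). Its equation is $\mathrm{SL}(V)$-invariant. It does not vanish identically on $\cG$, by Bertini's theorem and because $[\xi]\notin G$. So the transverse sections form an invariant affine open subset $\cG^\circ\subseteq\cG^{ss}$. All stabilizers on $\cG^\circ$ are finite by the facts above. Hence all orbits in $\cG^\circ$ are closed, and its points are stable.

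Let $U\subseteq\cG^\circ$ be the open subset where $S_\Lambda$ is a smooth surface and $B_\Lambda^\vee\to H^0(S_\Lambda,\cU^\vee)$ is an isomorphism. By the proof of Theorem \ref{main}, $U$ is nonempty and dominates $\cF_{14}$. Take $\Lambda\in U$ such that $S_\Lambda$ has Picard number one. The bundle $\cU^\vee|_{S_\Lambda}$ is globally generated, with Mukai vector $(2,1,7)$. A torsion free rank one quotient of degree at most zero would be trivial and would split off, contrary to $c_2=8$. So this bundle is stable, and it is $E$.

By Lemma \ref{residual}, the base locus of $\Gamma_\Lambda$ is $R\cup X_\Lambda$. As in Step 1, $\Gamma_\Lambda$ has dimension five, so it is a hyperplane in $Q$. This defines the rational map. Moreover, the pair $(S_\Lambda,\Gamma_\Lambda)$ determines $X_\Lambda\subseteq\PP(B_\Lambda)$ as the component of the base locus different from $R$.

If $\Lambda$ and $\Lambda'$ give isomorphic pairs, we thus obtain an isomorphism $X_\Lambda\to X_{\Lambda'}$ which respects the hyperplanes $B_\Lambda^\vee$ and $B_{\Lambda'}^\vee$ of anticanonical sections. It is induced by an element of $\mathrm{GL}(V)$ which sends $\Lambda$ to $\Lambda'$ and preserves the line $\CC\xi$. A scalar multiple of this element lies in $\Sp(V)$. So our map is injective on very general points. Both varieties are irreducible of dimension $24$, and the map is birational.
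\end{proof}

\subsection{Further discussion}

\subsubsection{The Franchetta property}
A smooth projective family has the {\it Franchetta property} if every rational Chow class on the total space which is homologically trivial on the fibers restricts to zero in their rational Chow groups. Pavic, Shen and Yin \cite{PSY} used Mukai models to prove this for K3 surfaces, and Fu, Laterveer and Vial \cite{FLV} extended the method to powers. Their argument now applies in genus $14$. The case $k=1$ below is the theorem of \cite{FL}.

\begin{corollary}\label{franchetta}
For $k\leq3$, the $k$-th fiber power of the universal polarized K3 surface of genus $14$ has the Franchetta property.
\end{corollary}

\begin{proof}
By specialization, it suffices to treat the generic member $S_\eta$ of the family of surfaces $S_\Lambda$ over $U$. Let $S$ be the corresponding geometric fiber, which has Picard number one. Let $o$ be its Beauville--Voisin class \cite{BV}. Let $\mathcal R_k\subseteq\CH^*(S^k)_\QQ$ be the subring generated by the diagonals and the pullbacks of $H$ and $o$. By \cite[Proposition 2.2]{Vo08}, $\mathcal R_k$ injects into cohomology for $k\leq43$. So we must show that the image of $\CH^*(S_\eta^k)_\QQ$ lies in $\mathcal R_k$.

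We first consider classes which come from $Y^k$. By Proposition \ref{reductions}, the Chow motive of $Y$ is a summand of that of $Z$, which is a sum of Tate motives. So $\CH^*(Y^k)_\QQ=\CH^*(Y)_\QQ^{\otimes k}$. The blowup formula shows that $\CH^1(Z)_\QQ$ and $\CH^2(Z)_\QQ$ are spanned by monomials in $h$ and $\Theta$. Hence the classes of codimension at most two on $Y$ are polynomials in $c_1(\cU)$ and $c_2(\cU)$. On $S$, the class $H^2$ is a multiple of $o$ by \cite{BV}. So is $c_2(E)$ by \cite{Vo15}, since $E$ is simple and rigid. Thus all classes on $Y^k$ restrict into $\mathcal R_k$.

Let $Y^k_\circ\subseteq Y^k$ be the open set of tuples of linearly independent subspaces of $W$. The incidence variety
$$I=\{(\Lambda,y_1,\ldots,y_k)\in\cG\times Y^k_\circ\mid y_i\in S_\Lambda\text{ for all }i\}$$
is a $\Gr(5,14-2k)$-bundle over $Y^k_\circ$. Its Chow ring is generated by classes from $Y^k$ and classes from $\cG$. By Corollary \ref{embedding}, the generic fiber of $I\to\cG$ is the complement of the diagonals in $S_\eta^k$. The localization sequence now shows that $\CH^*(S_\eta^k)_\QQ$ is spanned by classes from $Y^k$ and classes pushed forward from the diagonals. Each diagonal is a copy of $S_\eta^{k-1}$, so the result follows by induction on $k$.
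\end{proof}

\subsubsection{Surfaces of higher Picard number}
In genus $6\leq g\leq10$ and $g=12$, Mukai characterized the surfaces covered by his models by a Brill--Noether condition. Our proof uses the assumption on $\Pic(S)$ in the stability arguments of Section 2, and it does not determine the exceptional locus.

\begin{question}
Which polarized K3 surfaces of genus $14$ and Picard number at least two are of the form $S_\Lambda$?
\end{question}

\end{document}
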